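\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{On hypocoercive BGK models and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the decay theorems of Achleitner, Arnold and Carlen for BGK models on the circle. The entropy is obtained by adding to the norm a time integral of the density along free transport, and its decay follows from the triangle inequality. The norm equivalence constants are unchanged, and the rates for the linear and linearized models improve from $0.5475\ldots$ and $1/25$ to $4/7$ and $1/16$. We also recover the local stability of the nonlinear model, with an explicit radius.
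\end{abstract}

\section{Introduction}\label{sec:1}

We consider the relaxation to equilibrium of three BGK equations \cite{BGK54} for a phase space density $f(x,v,t)$, with $x\in\T^1=\R/2\pi\Z$ and $v\in\R$. We write $\mathrm{d}\tilde x=\mathrm{d}x/2\pi$ and $M_T(v)=(2\pi T)^{-1/2}e^{-v^2/2T}$. The equilibrium is $M_1$, and the initial datum is $f^I$. The first equation is the linear model
\begin{equation}\label{lin}
 f_t+v f_x=M_1\int_\R f\dd v-f\,,\qquad \iint f^I\dd v\dd\tilde x=1\,.
\end{equation}
The second is nonlinear and conserves energy as well as mass:
\begin{equation}\label{nonlin}
 f_t+v f_x=\rho\,M_{P/\rho}-f\,,\qquad \iint (1,v^2)\,f^I\dd v\dd\tilde x=(1,1)\,,
\end{equation}
where $\rho=\int f\dd v$ and $P=\int v^2f\dd v$. The third is its linearization, under the same normalization. In terms of $h=f-M_1$, $\sigma=\int h\dd v$ and $\tau=\int v^2h\dd v$, it reads
\begin{equation}\label{linearized}
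 h_t+v h_x=\Big[\sigma+(\tau-\sigma)\,\frac{v^2-1}{2}\Big]M_1-h\,.
\end{equation}
For $\gamma\ge0$ we use the space $\HH_\gamma=H^\gamma(\T^1)\otimes L^2(\R;M_1^{-1})$, with
\[
 \|h\|_{\HH_\gamma}^2=\sum_{k\in\Z}(1+k^2)^\gamma\int_\R|h_k(v)|^2M_1^{-1}(v)\dd v
 \qquad\text{for }\ h=\sum_{k\in\Z}h_k(v)e^{ikx}\,,
\]
and we put $\HH=\HH_0$. Solutions are mild: they are continuous in time with values in the space under consideration, and they satisfy Duhamel's formula. Entropies are set to $+\infty$ outside that space.

Since collisions do not dissipate local equilibria, these models are hypocoercive \cite{Vi09} but not coercive. The usual remedy is to add a small cross term to the squared norm and to show that the resulting dissipation is a positive definite form; see \cite{He06,DMS15} and the comparison of methods in \cite{ADSW}. Achleitner, Arnold and Carlen \cite{AAC16} did this for each Fourier mode in the Hermite basis, and extended the method in \cite{AAC18}. For \eqref{lin} it leads to a family of $3\times3$ matrix inequalities and a numerical optimization, and for \eqref{linearized} to the principal minors of a family of $5\times5$ matrices. A recent comparison principle \cite{RG26} transfers decay from the first mode to all others, with some loss in the rate.

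We shall prove the two main theorems of \cite{AAC16} without any cross term. In the first, the rate obtained in \cite{AAC16} is $0.547592\ldots$, while $4/7=0.571\ldots$

\begin{theorem}\label{th1}
{\bf [decay for the linear model \eqref{lin}]}
There is an entropy functional $e$ with
\[
 \tfrac12\, e(f)\le\|f-M_1\|_\HH^2\le4\,e(f)
\]
such that every solution of \eqref{lin} with $e(f^I)<\infty$ obeys
\[
 e(f(t))\le e^{-4t/7}\,e(f^I)\,,\qquad t\ge0\,.
\]
\end{theorem}

The second theorem is stated in \cite{AAC16} with the rate $1/25$ in both parts.

\begin{theorem}\label{th2}
{\bf [decay for the energy conserving models \eqref{linearized}, \eqref{nonlin}]}
\begin{enumerate}
\item[(a)] For each $\gamma\ge0$ there is an entropy functional $e_\gamma$ with
\[
 \tfrac23\, e_\gamma(f)\le\|f-M_1\|_{\HH_\gamma}^2\le\tfrac43\, e_\gamma(f)
\]
such that every normalized solution $h=f-M_1$ of \eqref{linearized} with $e_\gamma(f^I)<\infty$ obeys
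\[
 e_\gamma(f(t))\le e^{-t/16}\,e_\gamma(f^I)\,,\qquad t\ge0\,.
\]
\item[(b)] Let $\gamma>1/2$, $A_\gamma:=2^{\gamma+1}\big(\sum_{k\in\Z}(1+k^2)^{-\gamma}\big)^{1/2}$ and $\delta_\gamma:=1/(1200A_\gamma)$. If $f^I$ is normalized and $\|f^I-M_1\|_{\HH_\gamma}<\delta_\gamma$, then \eqref{nonlin} has a unique global solution, and
\[
 e_\gamma(f(t))\le e^{-t/25}\,e_\gamma(f^I)\,,\qquad t\ge0\,.
\]
\end{enumerate}
\end{theorem}

Let $U_t$ denote free transport and $\Pi$ the projection onto local equilibria. Our entropies are multiples of the square of the norm
\[
 \|h\|+c\int_0^\infty e^{-(1-\mu)s}\,\|\Pi U_sh\|\dd s\,.
\]
The only model dependent input is a bound on $\Pi U_t\Pi$. For \eqref{lin} this bound is the Fourier transform of the Gaussian, so Theorem~\ref{th1} needs no velocity basis and no matrix. For Theorem~\ref{th2}(a) it comes from one $2\times2$ determinant.

The ingredients have precedents. The mixing effect of a free flight between two collisions, that is, of $\Pi U_t\Pi$, underlies the Doeblin argument of \cite{CCEY20} in total variation. Reducing \eqref{lin} to a closed equation for the density is the standard route to its spectrum \cite{BHR20,Ko21,Ko26}. Equivalent norms containing a time integral along a semigroup go back to Lyapunov's method and are used in kinetic theory in \cite{GMM17}. Our hypothesis \eqref{kappa} resembles the Miyadera--Voigt condition \cite{Vo77}, imposed only on the range of $\Pi$, and our integral plays the part of the dual weight for the renewal equation \cite[Chapter~3]{Pe07}. We have not found the norm above in the literature on BGK models. No result of these works is used in the proofs.

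In \S\ref{sec:2} we prove an abstract decay lemma. It gives Theorem~\ref{th1} in \S\ref{sec:31} and Theorem~\ref{th2}(a) in \S\ref{sec:32}. The nonlinear equation is treated in \S\ref{sec:33}.

\section{Lyapunov's direct method along free transport}\label{sec:2}

Let $(U_t)_{t\ge0}$ be a strongly continuous contraction semigroup on a Banach space $X$, and let $\Pi$ be a projection with $\|\Pi\|\le1$. Adding the bounded operator $\Pi-\mathbf I$ to the generator of $U_t$ gives a semigroup $S_t$. Its orbits $h(t)=S_th^I$ are the continuous solutions of
\begin{equation}\label{duhamel}
 h(t)=e^{-t}U_th^I+\int_0^te^{-(t-s)}U_{t-s}\,\Pi h(s)\dd s\,.
\end{equation}
We write $D^+$ for the upper right derivative in $t$, and recall that a continuous function $y$ with $D^+y\le0$ everywhere is nonincreasing.

\begin{lemma}\label{lem}
Suppose that $\|\Pi U_t\Pi\|\le K(t)$ for $t\ge0$, that $0<\mu<1$, and that
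\begin{equation}\label{kappa}
 \kappa:=\int_0^\infty e^{-(1-\mu)s}K(s)\dd s<1\,.
\end{equation}
Define
\begin{equation}\label{N}
 N(h):=\|h\|+\frac{\mu}{1-\kappa}\,\Phi(h)\,,\qquad
 \Phi(h):=\int_0^\infty e^{-(1-\mu)s}\,\|\Pi U_sh\|\dd s\,.
\end{equation}
Then $N$ is a norm with
\begin{equation}\label{equiv}
 \|h\|\le N(h)\le C\|h\|\,,\qquad C:=1+\frac{\mu}{(1-\mu)(1-\kappa)}\,,
\end{equation}
and $N(S_th^I)\le e^{-\mu t}N(h^I)$ for all $h^I\in X$ and $t\ge0$.
\end{lemma}

\begin{proof}
$\Phi$ is a seminorm and $\Phi(h)\le\|h\|/(1-\mu)$, which gives \eqref{equiv}. Fix $t$ and write $h=h(t)$. By \eqref{duhamel}, started at time $t$,
\begin{equation}\label{step}
 h(t+\eps)=e^{-\eps}U_\eps h+\eps\,\Pi h+o(\eps)\qquad\text{as }\eps\downarrow0\,.
\end{equation}
A shift of the integration variable shows that
\[
 \Phi(e^{-\eps}U_\eps h)=e^{-\mu\eps}\int_\eps^\infty e^{-(1-\mu)s}\|\Pi U_sh\|\dd s
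 =(1-\mu\eps)\,\Phi(h)-\eps\|\Pi h\|+o(\eps)\,,
\]
and $\Phi(\Pi h)\le\kappa\|\Pi h\|$ because $\Pi^2=\Pi$. The triangle inequality in \eqref{step} therefore yields
\begin{equation}\label{two}
 D^+\|h\|\le-\|h\|+\|\Pi h\|\,,\qquad
 D^+\Phi(h)\le-\mu\,\Phi(h)-(1-\kappa)\|\Pi h\|\,.
\end{equation}
Adding $\mu/(1-\kappa)$ times the second inequality to the first, we get
\[
 D^+N(h)\le-\mu N(h)-(1-\mu)\big(\|h\|-\|\Pi h\|\big)\le-\mu N(h)\,.\qedhere
\]
\end{proof}

\section{BGK models on the circle}\label{sec:3}

From now on $U_th(x,v)=h(x-tv,v)$. This multiplies $h_k$ by $e^{-iktv}$, so $U_t$ is a strongly continuous unitary group on $\HH_\gamma$. In both linear models $h=f-M_1$ solves \eqref{duhamel}, with an orthogonal projection $\Pi$ acting in $v$ alone. The normalization says that $h^I$ belongs to
\[
 X:=\{h\in\HH_\gamma:\ \Pi h_0=0\}\,,
\]
where $h_0$ is the zeroth Fourier mode. This closed subspace is invariant under $U_t$ and $\Pi$, and we apply Lemma~\ref{lem} there. The definition \eqref{N} and the bounds \eqref{equiv} remain valid on all of $\HH_\gamma$, since $\|\Pi U_s\|\le1$ on the whole space.

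To evaluate the constants we need two values of the Gaussian Mills ratio
\[
 m(a):=\int_0^\infty e^{-as-s^2/2}\dd s=e^{a^2/2}\Big(\sqrt{\pi/2}-\int_0^ae^{-s^2/2}\dd s\Big)\,,\qquad a\ge0\,.
\]
By Taylor's formula the last integral is at least $a-\frac{a^3}6+\frac{a^5}{40}-\frac{a^7}{336}$. Hence
\begin{equation}\label{mills}
 m(0.7)<1.278\cdot0.607<\tfrac79\,,\qquad m(1)<1.65\cdot0.4<\tfrac23\,.
\end{equation}

\subsection{The linear BGK model}\label{sec:31}

\begin{proof}[Proof of Theorem \ref{th1}]
Here $\gamma=0$ and $\Pi h=\sigma M_1$. The operator $\Pi U_t\Pi$ multiplies $\sigma_k$ by
\[
 \int_\R e^{-iktv}M_1(v)\dd v=e^{-k^2t^2/2}\,.
\]
Since $\sigma_0=0$ on $X$, we may take $K(t)=e^{-t^2/2}$. For $\mu=\frac27$ we have $\kappa=m(\frac57)<m(0.7)<\frac79$, and so
\[
 C<1+\tfrac25\cdot\tfrac92=2.8<\sqrt8\,.
\]
By Lemma~\ref{lem}, $e(f):=\frac14N(f-M_1)^2$ has all the asserted properties.
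\end{proof}

\noindent\underline{Remark:}
The proof applies without change on $\T^d\times\R^d$. With a larger constant $C$, it also gives every rate below the optimal one. Indeed, let $a_*\approx0.3026$ be the root of $m(a)=1$. Then \eqref{kappa} holds for all $0<\mu<1-a_*$. On the other hand, $\int M_1(v)(a_*+iv)^{-1}\dd v=m(a_*)=1$, so the real part of
\[
 e^{-(1-a_*)t}\,e^{ix}\,\frac{M_1(v)}{a_*+iv}
\]
is a solution in $X$. This is the known slow eigenmode \cite{Ko21,Ko26}, and $1-a_*$ agrees with the spectral gap $0.6973$ computed numerically in \cite{AAC16}.

\subsection{The linearized BGK equation}\label{sec:32}

The Hermite functions $g_{2n}:=\partial_v^{2n}M_1/\sqrt{(2n)!}$ are orthonormal in $L^2(M_1^{-1})$. The first two are $g_0=M_1$ and $g_2=(v^2-1)M_1/\sqrt2$, and the gain term of \eqref{linearized} is the orthogonal projection onto their span:
\begin{equation}\label{Pi2}
 \Pi h=\sigma\,g_0+\frac{\tau-\sigma}{\sqrt2}\,g_2\,.
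\end{equation}

\begin{lemma}\label{lem2}
For the projection \eqref{Pi2}, we have $\|\Pi U_t\Pi\|\le K(t):=\frac23+\frac13e^{-t^2/2}$ on $X$.
\end{lemma}

\begin{proof}
Only the modes $k\ne0$ contribute, and we may assume $t>0$. Put $z=k^2t^2/2$. The integrals of $e^{-iktv}M_1$ against $1$, $v^2$, $v^4$ are $e^{-z}$ times $1$, $1-2z$, $3-12z+4z^2$. Thus, in the basis $g_0,g_2$, the operator $\Pi U_t\Pi$ acts on the $k$th mode as $e^{-z}\B$, where
\[
 \B=\begin{pmatrix}1&-\sqrt2\,z\\-\sqrt2\,z&1-4z+2z^2\end{pmatrix}.
\]
The trace of $\B$ is $2(1-z)^2\ge0$, so its norm is its larger eigenvalue. Let $b=\frac23(e^z-1)$. The matrix $(1+b)\mathbf I-\B$ has upper left entry $b>0$ and determinant
\[
 b^2+(4z-2z^2)\,b-2z^2=\frac{10}9z^2+\frac49\sum_{n\ge3}\big[2^n-2-3n(n-3)\big]\frac{z^n}{n!}\,.
\]
The bracket equals $6,2,0$ for $n=3,4,5$, and its increments $2^n-6(n-1)$ are positive for $n\ge5$. The determinant is therefore positive, and
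$\|e^{-z}\B\|\le e^{-z}(1+b)=\frac23+\frac13e^{-z}\le K(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(a)]
Take $\mu=\frac1{32}$. Since $K$ is decreasing, \eqref{mills} gives
\[
 (1-\mu)\kappa=\int_0^\infty e^{-s}K\Big(\frac s{1-\mu}\Big)\dd s\le\frac23+\frac13\,m(1)<\frac89\,.
\]
Hence $(1-\mu)(1-\kappa)>\frac19-\mu>0$ and $C<(1-9\mu)^{-1}=\frac{32}{23}<\sqrt2$. By Lemma~\ref{lem},
\begin{equation}\label{linear-est}
 \|h\|_{\HH_\gamma}\le N(h)\le\sqrt2\,\|h\|_{\HH_\gamma}\,,\qquad\text{and}\qquad
 N(S_th)\le e^{-t/32}N(h)\ \text{ for }h\in X\,.
\end{equation}
It remains to set $e_\gamma(f):=\frac34N(f-M_1)^2$.
\end{proof}

\subsection{Local stability for the nonlinear BGK equation}\label{sec:33}

As in \cite{AAC16}, we combine the linear decay with a quadratic bound on the linearization error. Here that bound comes from a geometric series.

Let $\gamma>1/2$ and $A=A_\gamma$, and write $\|\cdot\|$ for the norms of both $\HH_\gamma$ and $H^\gamma(\T^1)$. We use the standard estimates
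\[
 \|\varphi\|_\infty\le A\|\varphi\|\,,\qquad\|\varphi\psi\|\le A\|\varphi\|\,\|\psi\|\,,\qquad\varphi,\psi\in H^\gamma(\T^1)\,.
\]
They follow from the Cauchy--Schwarz bound $\sum_k|\varphi_k|\le2^{-\gamma-1}A\|\varphi\|$, Young's convolution inequality, and $w_k\le2^\gamma(w_j+w_{k-j})$ for $w_k=(1+k^2)^{\gamma/2}$.

\begin{proof}[Proof of Theorem \ref{th2}(b)]
For $-1<u<1$ we have the classical expansion
\[
 M_{1+u}=\sum_{n\ge0}\frac{u^n}{2^nn!}\,\partial_v^{2n}M_1=\sum_{n\ge0}c_nu^ng_{2n}\,,\qquad
 c_n=2^{-n}\binom{2n}{n}^{1/2}\le1\,.
\]
Indeed, the series converges in $L^2(M_1^{-1})$, hence in $L^1$, and its Fourier transform is $e^{-u\xi^2/2}e^{-\xi^2/2}$.

Suppose that $A\|h\|\le\frac14$. By \eqref{Pi2}, $\|\sigma\|\le\|h\|$ and $\|\tau-\sigma\|\le\sqrt2\|h\|$. Thus
\[
 u:=\frac P\rho-1=(\tau-\sigma)\sum_{j\ge0}(-\sigma)^j
\]
satisfies $\|u\|\le\frac43\sqrt2\,\|h\|\le2\|h\|$ and $\|u\|_\infty\le\frac12$. Since $\rho u=\tau-\sigma$, the terms $n=0,1$ in the expansion of $\rho M_{1+u}$ add up to $M_1+\Pi h$. So \eqref{nonlin} is \eqref{linearized} with the additional source
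\[
 R(h)=(\tau-\sigma)\sum_{n\ge2}c_nu^{n-1}g_{2n}\,,\qquad
 \|R(h)\|\le\sqrt2\,\|h\|\sum_{j\ge1}(2A\|h\|)^j\le4\sqrt2\,A\|h\|^2\,.
\]
These power series and their derivatives converge geometrically, so $R$ is Lipschitz on the ball $A\|h\|\le\frac14$. Picard iteration gives a unique solution of
\[
 h(t)=S_th^I+\int_0^tS_{t-s}R(h(s))\dd s\,,
\]
which continues for as long as it stays inside this ball. It lies in $X$, because $\Pi R=0$.

Now $h(t+\eps)=S_\eps h(t)+\eps R(h(t))+o(\eps)$. By \eqref{linear-est}, as long as $A\|h\|\le\frac1{800}$,
\[
 D^+N(h)\le\Big(-\frac1{32}+8A\|h\|\Big)N(h)\le-\frac1{50}\,N(h)\,.
\]
During that time $A\|h(t)\|\le A\,N(h^I)<\frac{\sqrt2}{1200}<\frac1{800}$. By continuity the threshold $\frac1{800}$ is never reached. Hence the solution is global, and $N(h(t))^2\le e^{-t/25}N(h^I)^2$ for all $t\ge0$.
\end{proof}

\noindent\underline{Remark:}
Our entropies are squares of norms, while those constructed in \cite{AAC16} are quadratic forms. The theorems do not ask for this property, but it can be had with the same constants. For either linear model and $0\ne h\in X$, put
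\[
 r(t)=e^{\mu t}\|\Pi S_th\|\,,\qquad y(t)=\Big(\|h\|^2+2\mu\int_0^tr^2\dd s\Big)^{1/2}\,,\qquad E(h):=y(\infty)^2\,.
\]
The identity $\frac{\mathrm d}{\mathrm dt}\|S_th\|^2=-2\|(\mathbf I-\Pi)S_th\|^2$ gives $e^{2\mu t}\|S_th\|^2\le y(t)^2$. Adding $2\mu\int_t^\infty r^2\dd s$ to both sides, we obtain $e^{2\mu t}E(S_th)\le E(h)$. It also follows that $r\le y$, so $y'=\mu r^2/y\le\mu r$. The second inequality in \eqref{two} yields $\int_0^\infty r\dd s\le\Phi(h)/(1-\kappa)$. Therefore
\[
 \|h\|^2\le E(h)\le N(h)^2\,.
\]
The quadratic form $E$, extended by $\|\cdot\|^2$ on $X^\perp$, can thus replace $N^2$ in both theorems. For Theorem~\ref{th2}(b), note that the proof used $N$ only as a norm satisfying \eqref{linear-est}.

\end{document}
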